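\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\na{\nabla}
\def\tn{\widetilde\nabla}
\def\db{\bar\partial}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\Res{\operatorname{Res}}

\title{\bf\Large A short proof of the vanishing and residue theorems for Atiyah classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The characteristic classes that M.~Atiyah attached in \cite{At} to a holomorphic vector bundle lie in Dolbeault cohomology. They obey an analogue of the vanishing theorem of R.~Bott \cite{Bo1} in which no integrability is required: if the bundle has a holomorphic partial connection along a distribution of rank $r$ on an $n$-dimensional manifold, then its Atiyah classes of degree $d>n-r$ are zero. Cohomological proofs go back to \cite{BB1} and \cite{CL}; see \cite{FMST} for a recent version for foliations in arbitrary characteristic.

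M.~Abate, F.~Bracci, T.~Suwa and F.~Tovena showed in \cite[Theorem 6.10]{ABST} that the Atiyah \emph{forms} vanish, and so do the difference forms of any number of adapted connections. From this they obtained a residue theorem for singular distributions \cite[Theorems 4.3 and 8.3]{ABST}. They give two proofs of the vanishing for one connection, and for several connections they refer to the construction of difference forms in \cite{Su}. Their residue theorem rests on \v Cech--Dolbeault cohomology, with its cup product, integration and Alexander homomorphism. The vanishing theorem is taken up again in \cite[Section 6]{CS}, and a companion result for Chern forms, with a different bound, is in \cite[Theorem 6.1]{ABT}.

The purpose of this note is to prove both the vanishing theorem and the residue theorem more simply. For the first, we leave the Atiyah form aside and count the differentials $d\bar z$ and $dt$ in the whole Chern form of a family of connections with parameters $t$. One commutator shows that there are at most $n-r$ of them. This treats any number of connections at once, and it also gives the bound for Chern forms. For the second, we glue the local connections into a global one, as P.~Baum and R.~Bott did for foliations in \cite{BB2}, and apply Stokes' theorem. Apart from Stokes' theorem, the only results we quote in the proofs are the Chern--Weil identities (\ref{CW}). Remarks \ref{compare} and \ref{compare2} say precisely what is borrowed and what is saved.

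In Section 1 we fix the definitions. The vanishing theorem is proved in Section 2 and the residue theorem in Section 3. Section 4 contains an example showing that the bounds are sharp.

\section{Atiyah forms and partial connections}

Throughout, $M$ is a complex manifold of dimension $n$, $TM$ is its holomorphic tangent bundle, $E$ is a holomorphic vector bundle on $M$, and $\varphi$ is a homogeneous symmetric polynomial of degree $d$. Connections are $C^\infty$. The curvature of a connection $\na$ is given on complex vector fields by
\[
K(Y,Z)=\na_Y\na_Z-\na_Z\na_Y-\na_{[Y,Z]}.
\]
Write $\varphi=P(\sigma_1,\sigma_2,\dots)$ in terms of the elementary symmetric polynomials, and put $c^p(\na)=(\sqrt{-1}/2\pi)^p\sigma_p(K)$, where $\det(I+uK)=\sum_p\sigma_p(K)u^p$. The \emph{Chern form} is $\varphi(\na)=P(c^1(\na),c^2(\na),\dots)$. In a local frame of $E$ it is a homogeneous polynomial of degree $d$ in the entries of $K$.

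Given connections $\na_0,\dots,\na_q$ with $q\ge0$, pull them back to $M\times\R^q$ and set
\[
\tn=\na_0+\sum_{k=1}^q t_k(\na_k-\na_0).
\]
The \emph{Bott difference form} $\varphi(\na_0,\dots,\na_q)$ is the $(2d-q)$-form on $M$ obtained by integrating $\varphi(\tn)$ over the simplex $\{t_k\ge0,\ \sum t_k\le1\}$. For $q=0$ it is $\varphi(\na_0)$. Sign conventions play no role for $q\ge 2$. For $q\le1$ we use the usual ones, so that the Chern--Weil identities read (see \cite{Bo2})
\begin{equation}\label{CW}
d\varphi(\na_0)=0,\qquad d\varphi(\na_0,\na_1)=\varphi(\na_1)-\varphi(\na_0).
\end{equation}

\begin{definition}
A connection $\na$ for $E$ is a \emph{$(1,0)$-connection} if $\na_Ys=0$ for every local holomorphic section $s$ and every vector $Y$ of type $(0,1)$. For such connections, the \emph{Atiyah form} $\varphi^A(\na_0,\dots,\na_q)$ is the component of type $(d,d-q)$ of $\varphi(\na_0,\dots,\na_q)$.
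\end{definition}

These are the Atiyah forms and Atiyah difference forms of \cite[Section 1]{ABST}.

\begin{definition}
Let $F$ be a holomorphic subbundle of $TM$, not necessarily involutive. A \emph{holomorphic partial connection} for $E$ along $F$ is a $\C$-linear sheaf map $\delta\colon\O(E)\to\O(F^*\otimes E)$ such that $\delta_X(fs)=X(f)s+f\delta_Xs$. An \emph{$F$-connection} is a $(1,0)$-connection $\na$ such that $\na_Xs=\delta_Xs$ for all local holomorphic sections $X$ of $F$ and $s$ of $E$.
\end{definition}

Such connections exist. A partition of unity gives a $(1,0)$-connection $\na$. The difference $\delta-\na|_F$ is a $C^\infty$ section of $F^*\otimes\operatorname{End}E$, and adding to $\na$ any lift of it to $T^*M\otimes\operatorname{End}E$ gives an $F$-connection.

\section{The vanishing theorem}

\begin{theorem}\label{main}
Let $F\subset TM$ be a holomorphic subbundle of rank $r$, let $\delta$ be a holomorphic partial connection for $E$ along $F$, and let $\na_0,\dots,\na_q$ be $F$-connections. Then the component of type $(i,j)$ of $\varphi(\na_0,\dots,\na_q)$ vanishes whenever $j+q>\min\{d,\,n-r\}$. In particular,
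\[
\varphi^A(\na_0,\dots,\na_q)\equiv0\qquad\text{if}\quad d>n-r.
\]
\end{theorem}

\begin{proof}
Take any local coordinates $z$ on $M$. Write $y_1,\dots,y_{n+q}$ for $\bar z_1,\dots,\bar z_n,t_1,\dots,t_q$, and put $Y_a=\partial/\partial y_a$. Let $Z$ be one of the $Y_b$ or a holomorphic section of $F$, and let $s$ be a holomorphic section of $E$. Then $\tn_Zs$ is $0$ or $\delta_Zs$, so it is again a holomorphic section independent of $t$. Since $\tn_{Y_a}$ kills all such sections and $[Y_a,Z]=0$, the curvature $K$ of $\tn$ satisfies
\begin{equation}\label{key}
K(Y_a,Z)s=\tn_{Y_a}\tn_Zs-\tn_Z\tn_{Y_a}s=0 .
\end{equation}
Thus the entries of $K(Y_a,\cdot\,)$ annihilate $F$ and every $Y_b$. They lie in the conormal bundle $F^\perp\subset T^*M$, which has rank $n-r$.

So each $dy_a$ occurring in $K$ is multiplied by a conormal $1$-form. In a product of $d$ entries of $K$, a term containing $m$ of the $dy_a$ therefore has $m\le d$ and has $m$ conormal factors, and it is zero if $m>n-r$. The component of type $(i,j)$ of $\varphi(\na_0,\dots,\na_q)$ is the integral of the terms of $\varphi(\tn)$ with $j$ factors $d\bar z$ and $q$ factors $dt$, for which $m=j+q$. For the Atiyah form, $m=d$.
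\end{proof}

The last assertion of Theorem \ref{main} is \cite[Theorem 6.10]{ABST}. The first one also contains the vanishing for Chern forms, which for $q=0$ is due to \cite[Theorem 6.1]{ABT}.

\begin{corollary}\label{chern}
Under the same hypotheses, $\varphi(\na_0,\dots,\na_q)\equiv0$ if $d>n-r+[r/2]$, where $[\,\cdot\,]$ is the integer part.
\end{corollary}

\begin{proof}
A non-zero component of type $(i,j)$ gives $2d=i+(j+q)\le n+(n-r)$.
\end{proof}

It also yields the Dolbeault form of (\ref{CW}).

\begin{corollary}\label{trans}
Any two $(1,0)$-connections $\na_0,\na_1$ for $E$ satisfy
\[
\db\varphi^A(\na_0)=0,\qquad \db\varphi^A(\na_0,\na_1)=\varphi^A(\na_1)-\varphi^A(\na_0).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main} with $F=0$, the forms $\varphi(\na_0)$ and $\varphi(\na_0,\na_1)$ have only components of type $(i,j)$ with $i\ge d$. Take the components with $i=d$ in (\ref{CW}).
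\end{proof}

Hence the class $\varphi^A(E)\in H^{d,d}_{\db}(M)$ of $\varphi^A(\na_0)$ does not depend on $\na_0$. It is the \emph{Atiyah class} of $E$ associated with $\varphi$.

\begin{remark}\label{compare}
The idea of forcing too many conormal factors into a product is Bott's \cite{Bo1}. The identity (\ref{key}) for $q=0$ is the starting point of the second proof in \cite{ABST}, which in turn follows \cite{ABT}. Both proofs in \cite{ABST} choose a complement of $F$ in $TM$ and an adapted coframe, and expand in it the $(1,1)$-part of the curvature of a single connection.

The proof above needs no complement, adapted coframe or connection matrix. Because it puts $dt$ on the same footing as $d\bar z$, it needs no separate argument for difference forms and no formula for them. For $q=0$ the earlier proofs are already short, and the saving is modest. The main gain is that the whole theorem, together with Corollaries \ref{chern} and \ref{trans}, comes from the one line (\ref{key}).
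\end{remark}

\section{The residue theorem}

Let $S\subset M$ be a compact set with finitely many connected components $S_\lambda$, and let $U_\lambda$ be pairwise disjoint open neighborhoods of the $S_\lambda$. Let $\mathcal C$ be a non-empty family of $(1,0)$-connections for $E$ on $M\setminus S$. Following \cite{ABST}, we call $\varphi$ \emph{adapted} to $\mathcal C$ if
\[
\varphi^A(\na_0)\equiv0\quad\text{and}\quad\varphi^A(\na_0,\na_0')\equiv0\qquad\text{for all }\na_0,\na_0'\in\mathcal C .
\]
Choose $\na_0\in\mathcal C$ and a $(1,0)$-connection $\na_1$ on $\bigcup U_\lambda$. Choose also compact $2n$-dimensional submanifolds $R_\lambda\subset U_\lambda$ with smooth boundary such that $S_\lambda\subset\operatorname{Int}R_\lambda$. For a $\db$-closed $(n-d,n-d)$-form $\eta$ on $U_\lambda$, set
\begin{equation}\label{res}
\Res_\lambda(\eta)=\int_{R_\lambda}\varphi^A(\na_1)\wedge\eta-\int_{\partial R_\lambda}\varphi^A(\na_0,\na_1)\wedge\eta .
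\end{equation}
This is the residue of \cite{ABST}. There it is defined by multiplying the \v Cech--Dolbeault cocycle $(0,\varphi^A(\na_1),\varphi^A(\na_0,\na_1))$ by $\eta$ and integrating its last two entries over $R_\lambda$ and $-\partial R_\lambda$, which is exactly (\ref{res}).

\begin{theorem}\label{residue}
Suppose that $\varphi$ is adapted to $\mathcal C$. Then:
\begin{enumerate}
\item[\rm(1)] Formula $(\ref{res})$ defines an element $\Res_\lambda$ of $H^{n-d,n-d}_{\db}(U_\lambda)^*$, independent of the choice of $\na_0$, $\na_1$ and $R_\lambda$.
\item[\rm(2)] If $M$ is compact, then for every $\db$-closed $(n-d,n-d)$-form $\eta$ on $M$,
\[
\sum_\lambda\Res_\lambda(\eta|_{U_\lambda})=\int_M\varphi^A(E)\wedge\eta .
\]
That is, the images of the residues in $H^{n-d,n-d}_{\db}(M)^*$ add up to the Kodaira--Serre dual of $\varphi^A(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a $C^\infty$ function $\chi$, equal to $1$ near $S$, with compact support in $\bigcup\operatorname{Int}R_\lambda$. Then $\na=\chi\na_1+(1-\chi)\na_0$ is a $(1,0)$-connection on $M$. It equals $\na_0$ outside $\operatorname{supp}\chi$, so $\varphi^A(\na)$ vanishes there. Since $d=\db$ on forms of type $(n,n-1)$, Corollary \ref{trans} and Stokes' theorem give
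\[
\int_{R_\lambda}\bigl(\varphi^A(\na_1)-\varphi^A(\na)\bigr)\wedge\eta
=\int_{\partial R_\lambda}\varphi^A(\na,\na_1)\wedge\eta .
\]
Near $\partial R_\lambda$ we have $\na=\na_0$, so this says that
\begin{equation}\label{compact}
\Res_\lambda(\eta)=\int_{U_\lambda}\varphi^A(\na)\wedge\eta .
\end{equation}
Summing over $\lambda$ proves (2).

On $U_\lambda$ the form $\varphi^A(\na)$ is $\db$-closed and compactly supported, so (\ref{compact}) is zero when $\eta$ is $\db$-exact. If other choices lead to $\chi'$ and $\na'$, then $\varphi^A(\na')-\varphi^A(\na)=\db\varphi^A(\na,\na')$. Outside $\operatorname{supp}\chi\cup\operatorname{supp}\chi'$ we have $\varphi^A(\na,\na')=\varphi^A(\na_0,\na_0')=0$. By Stokes' theorem the integral (\ref{compact}) is unchanged, which proves (1).
\end{proof}

This is \cite[Theorem 4.3]{ABST}. A \emph{singular distribution} of rank $r$ is a coherent subsheaf $\mathcal F\subset\O(TM)$ of rank $r$. Its \emph{singular set} $S$ is the set where $\O(TM)/\mathcal F$ is not locally free, and on $M\setminus S$ it defines a subbundle $F$ of $TM$. We recover \cite[Theorem 8.3]{ABST}:

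\begin{corollary}
Suppose that the singular set $S$ of $\mathcal F$ is compact, and that $E$ has a holomorphic partial connection along $F$ on $M\setminus S$. If $d>n-r$, then the conclusions of Theorem \ref{residue} hold, with $\mathcal C$ the family of $F$-connections.
\end{corollary}

\begin{proof}
A compact analytic set has finitely many connected components. The family $\mathcal C$ is non-empty by Section 1, and $\varphi$ is adapted to it by Theorem \ref{main} with $q=0$ and $q=1$.
\end{proof}

\begin{remark}\label{compare2}
Representing a residue by a compactly supported characteristic form, as in (\ref{compact}), is the original method of \cite{BB2} for Chern classes; see \cite[Section 3]{KLW} for a recent account. Carried over to Atiyah forms, it replaces the \v Cech--Dolbeault complex, its comparison with Dolbeault cohomology, the cup product and the compatibility of the Alexander homomorphism with Kodaira--Serre duality. It also proves the independence of choices without difference forms of three connections.
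\end{remark}

\section{An example}

Let $E$ be the trivial line bundle on $\C^n$, and let $F$ be spanned by $\partial/\partial z_1,\dots,\partial/\partial z_r$. Consider $\na=d+\theta$, where
\[
\theta=\sum_{k=1}^{[r/2]}z_{2k-1}\,dz_{2k}+\sum_{k=r+1}^n\bar z_k\,dz_k .
\]
The restriction of $\theta$ to $F$ is holomorphic. It defines a holomorphic partial connection along $F$, for which $\na$ is an $F$-connection. The curvature is
\[
K=\sum_{k=1}^{[r/2]}dz_{2k-1}\wedge dz_{2k}+\sum_{k=r+1}^n d\bar z_k\wedge dz_k ,
\]
and no two of its summands share a differential. Hence, for $\varphi=\sigma_1^d$, we have $\varphi^A(\na)\ne0$ when $d\le n-r$, and $\varphi(\na)\ne0$ when $d\le n-r+[r/2]$. So the bounds on $d$ in Theorem \ref{main} and Corollary \ref{chern} cannot be lowered.

\end{document}
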